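\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CN}{\mathcal N}
\newcommand{\CF}{\mathcal F}
\newcommand{\CL}{\mathcal L}
\newcommand{\CV}{\mathcal V}
\newcommand{\CC}{\mathcal C}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\title{Consensus-Based Optimization with Truncated Noise\\ as a Langevin Dynamics:\\ Gibbs Law, Noise Threshold and Polynomial Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

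\begin{document}
\maketitle

\begin{abstract}
\noindent
Global convergence proofs for consensus-based optimization (CBO) usually pass through a mean-field limit and the Laplace principle, at the price of exponentially many particles. We analyze the time-discrete algorithm with truncated noise directly, for any number $N\geq2$ of particles. As the truncation level tends to zero, its behavior is decided by the sign of a Lyapunov exponent that does not depend on the objective $f$. If the exponent is negative, the swarm stalls in the convex hull of its initial positions. If it is positive, the swarm follows a Langevin diffusion and samples the Gibbs measure proportional to $e^{-\beta f}$, where $\beta=\alpha(N-1)/(1-\lambda\Delta t/2)$. We also prove a nonasymptotic approximation in total variation on path space, which holds for Lipschitz objectives and has polynomial constants. It follows that CBO with two particles minimizes nonsmooth, approximately convex functions with a number of evaluations polynomial in the dimension and the inverse accuracy. Larger swarms do the same for arbitrarily rotated Rastrigin and Griewank functions, whereas with small noise the same initialization can require exponentially many particles.
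\end{abstract}

\section{Introduction}

Many problems in science and engineering ask for a global minimizer of a function
$$f:\R^d\to\R$$
that is neither convex nor smooth and can only be evaluated pointwise. Simulated annealing and Langevin algorithms approach this task by moving a single point. Their theory rests on an explicit equilibrium, the Gibbs measure, through which complexity becomes a question about functional inequalities~\cite{RRT}. Swarm methods move a population, and one usually does not know which distribution a finite population produces.

Consensus-based optimization (CBO), proposed in~\cite{PTTM}, is a swarm method designed with analysis in mind. The established route to its global convergence~\cite{CCTT,FKR,BRV1} sends the number $N$ of particles to infinity and takes the weight parameter $\alpha$ large. The resulting error bounds contain a term $C_\alpha/N$, where $C_\alpha$ grows at least exponentially in $\alpha$, and $\alpha$ has to grow with the dimension and the accuracy. Mean-field limits are now known uniformly in time~\cite{GHKV,BEZ}. For variants with constant noise, the long-time behavior is studied in~\cite{BDP,FHKM}, again for large $\alpha$ and many particles. For additively separable objectives and anisotropic noise, the exponential dependence can be confined to the dimension of the blocks~\cite{BRV2}. Analyses at fixed $N$ reach the minimizer under a well-preparedness condition~\cite{HJK,HHK}, or through the chance that a particle is initialized close to it~\cite{BHW}. The distance between these guarantees and the use of CBO with few particles is stressed in~\cite{FHKM}.

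We study the variant with truncated noise introduced by Fornasier, Richt\'arik, Riedl and Sun~\cite{FRRS}. Given $N\geq2$ and $\alpha,\lambda,\sigma,\Delta t,M>0$ with $\lambda\Delta t<1$, it reads
\begin{equation}\label{eq:cbo}
V^i_{k+1}=V^i_k-\lambda\Delta t\,(V^i_k-m_k)+\sigma\sqrt{\Delta t}\,\big(|V^i_k-m_k|\wedge M\big)\,\xi^i_k,
\qquad
m_k=\frac{\sum_j V^j_ke^{-\alpha f(V^j_k)}}{\sum_je^{-\alpha f(V^j_k)}},
\end{equation}
where the $\xi^i_k$ are independent standard Gaussian vectors in $\R^d$. As in the experiments of~\cite{FRRS}, the consensus point $m_k$ is not projected. The convergence theorem of~\cite{FRRS} follows the mean-field route. It assumes that $\lambda\geq2\sigma^2d$, or that $\sigma^2M^2d$ is of the order of the target error. The experiments there show that lowering $M$ allows the method to succeed at large $\sigma$. We determine what the algorithm does in this regime.

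\paragraph{Motivation for the Gibbs law.}
The following computation is heuristic and is made rigorous in Section~\ref{sec:proofs}. Throughout, we abbreviate
$$\theta=\lambda\Delta t,\qquad q=1-\theta,\qquad\tau=\sigma\sqrt{\Delta t},\qquad a^i_k=|V^i_k-m_k|\wedge M.$$
We split the swarm into its center $X_k=\frac1N\sum_iV^i_k$ and its shape $Y^i_k=V^i_k-X_k$, and let $S_k=\frac1N\sum_iY^i_k\otimes Y^i_k$. The center satisfies
\begin{equation}\label{eq:center}
X_{k+1}=X_k+\theta(m_k-X_k)+\frac\tau N\sum_ia^i_k\xi^i_k .
\end{equation}
Given the past $\CF_k$, the last term has covariance $2h_kI$, where $h_k=\frac{\tau^2}{2N^2}\sum_i(a^i_k)^2$. For a narrow swarm, $m_k-X_k\approx-\alpha S_k\nabla f(X_k)$. The noise that moves the center also spreads the swarm, and a direct computation gives the exact identity
\begin{equation}\label{eq:fd}
\E[S_{k+1}\mid\CF_k]=q^2S_k+2(N-1)h_kI .
\end{equation}
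Hence, on time average, $\theta\alpha S_k$ equals $\beta h_kI$, with
\begin{equation}\label{eq:beta}
\beta:=\frac{\alpha(N-1)}{1-\lambda\Delta t/2},
\end{equation}
whatever the amplitudes $a^i_k$ are. The center should therefore follow the Langevin diffusion
\begin{equation}\label{eq:langevin}
dZ_t=-\beta\nabla f(Z_t)\,dt+\sqrt2\,dB_t
\end{equation}
on the clock $\sum_kh_k$. Its equilibrium is the probability measure $\pi_\beta\propto e^{-\beta f}$.

For this to work, the swarm must stay narrow without collapsing, since a collapse stops the clock. The relevant measure of the noise is
\begin{equation}\label{eq:kappa}
\kappa:=\frac{\tau^2d\,(1-1/N)}{1-q^2}=\frac{\sigma^2d\,(1-1/N)}{\lambda(2-\lambda\Delta t)} .
\end{equation}
Without truncation, \eqref{eq:fd} gives $\E\tr S_{k+1}\geq(q^2+(1-q^2)\kappa)\,\E\tr S_k$, so the variance explodes when $\kappa>1$. With truncation, strong noise holds the swarm at a width of order $M$.

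\paragraph{Contributions.}
Theorem~\ref{thm:limit} proves the Langevin limit and the Gibbs law for every $N\geq2$, at fixed $\alpha$, $\sigma$ and $\Delta t$, and identifies the noise threshold at which they break down. Theorem~\ref{thm:tv} couples the algorithm to a Langevin diffusion so that, with high probability, the center agrees with it exactly at every step. The error bound is polynomial in all parameters, including the time horizon, and $f$ only needs to be Lipschitz. Guarantees for the diffusion thus carry over to CBO. We deduce global convergence with two particles, or with any fixed $\alpha$, without uniqueness of the minimizer or inverse continuity (Corollary~\ref{cor:global}). We also deduce complexity bounds that are polynomial in the dimension (Theorem~\ref{thm:poly}), which the works on CBO cited above do not provide for nonseparable objectives.

Several ideas have precedents. An interpretation of CBO as a relaxation of gradient descent is given in~\cite{RKGF}. Population size is known to act as an inverse temperature in models of evolution~\cite{SH,BBK}, and a formal Langevin limit for small mutations is derived in~\cite{WSPT}. A derivative-free sampler built from fast explorers around a slow point is analyzed in~\cite{PSV}, and optimization by Gaussian smoothing in~\cite{NS}. Our use of a Lyapunov exponent follows Khasminskii~\cite{Kha}. The proof of Theorem~\ref{thm:tv} combines the fact that Gaussian noise absorbs a small centered perturbation, used for stochastic gradient samplers in~\cite{DNR}, with contraction of mutual information~\cite{LMW} and the Girsanov estimate of~\cite{Dal}.

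\subsection{Organization}
Section~\ref{sec:main} states the results and Section~\ref{sec:proofs} proves them. Section~\ref{sec:bench} applies them to benchmark functions, and Section~\ref{sec:concl} concludes.

\subsection{Notation}
We write $|\cdot|$ for Euclidean norms, $B_r(v)$ for closed balls, $\|\cdot\|_p$ for the $L^p$ norm of a random variable, and $\underline f=\inf f$. Shapes belong to $H=\{y\in(\R^d)^N:\sum_iy^i=0\}$. The orthogonal projection onto $H$ is $\Pi$, and $|y|_\infty=\max_i|y^i|$. The $\sigma$-algebra $\CF_k$ is generated by $V_0,\xi_0,\dots,\xi_{k-1}$. The Gaussian smoothing of $f$ is $f_s(v)=\E f(v+s\xi)$ with $\xi\sim\CN(0,I)$. Relative entropy is denoted by $\KL$, and $\CL=\Delta-\beta\nabla f\cdot\nabla$ is the generator of~\eqref{eq:langevin}.

\section{Global Convergence of CBO with Finitely Many Particles}\label{sec:main}

We use the following conditions. Each statement says which of them it needs.

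\begin{definition}[Assumptions]
Let $P\geq2$, and let $x_0\in\R^d$ be the mean of the initialization.
\begin{enumerate}[label=A\arabic*,leftmargin=35pt]
\item\label{A1} $f$ is locally Lipschitz and bounded below, and $\int e^{-\beta_0f}<\infty$ for some $\beta_0>0$.
\item\label{A2} $f\in\CC^1$, $\nabla f$ is bounded and uniformly continuous, and $\liminf_{|v|\to\infty}\langle\nabla f(v),v/|v|\rangle>0$.
\item\label{A3} $f$ is $P$-Lipschitz and has a global minimizer $v^*\in B_P(x_0)$ such that $f(v)-\underline f\geq|v-v^*|/P$ whenever $|v-v^*|\geq P$.
\item\label{A4} $f$ is locally Lipschitz, and there are $s\in[1/P,P]$ and $v_s\in B_P(x_0)$ such that, for almost all $v$,
$$|\nabla f(v)|\leq P(1+|v-v_s|),\qquad\langle\nabla f_s(v),v-v_s\rangle\geq|v-v_s|^2/P.$$
\end{enumerate}
\end{definition}

\noindent
Every objective admitted in~\cite{FRRS} satisfies \ref{A1}. Condition \ref{A2} is used only on unbounded time horizons. Conditions \ref{A3} and \ref{A4} serve to count evaluations, with $P$ a common bound on the data of the problem. In \ref{A4} only the smoothing $f_s$ has to be unimodal, while $f$ may have exponentially many local minima.

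\subsection{Main Results}

The threshold is defined by the shape dynamics for a constant objective and $M=\infty$, namely
\begin{equation}\label{eq:free}
U_{k+1}=qU_k+\tau\Pi\big(|U^i_k|\,\xi^i_k\big)_{i=1}^N,\qquad\Lambda:=\lim_{k\to\infty}\frac1k\E\log|U_k| .
\end{equation}
By Lemma~\ref{lem:Lambda}, the limit exists and is the same for all $U_0\in H\setminus\{0\}$. It is negative if $\kappa<1$, and it is positive for large $\sigma$ in every dimension. For fixed $\theta$ and $\kappa>1$ it is positive in all sufficiently large dimensions.

Let $x_\infty$ be the common limit of the particles when \eqref{eq:cbo} is run with $\sigma=0$. It exists because then $Y_k=q^kY_0$, and it lies in the convex hull of the initial positions. For $M<1$ we set $k_M=\lceil\theta^{-1}\log(1/M)\rceil$.

\begin{theorem}\label{thm:limit}
Let $f\in\CC^1(\R^d)$. Fix $N\geq2$, the parameters $\alpha,\lambda,\sigma,\Delta t$, and initial positions that are not all equal. Let $\beta$ be given by~\eqref{eq:beta}, and let $M\to0$.
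\begin{enumerate}[label=(\roman*)]
\item Suppose that $\Lambda>0$ and $\int e^{-\beta f}<\infty$. There is $c_*=c_*(d,N,\theta,\tau)>0$ such that the linearly interpolated process
$$t\mapsto\big(V^i_{k_M+t/(c_*M^2)}\big)_{i=1}^N$$
converges in law, locally uniformly in $t\geq0$, to $(Z_t,\dots,Z_t)$. Here $Z$ solves~\eqref{eq:langevin} with $Z_0=x_\infty$.
\item Suppose that $\Lambda>0$ and \ref{A2} holds. Then, for every $i$ and every choice of $K=K(M)$ with $KM^2\to\infty$,
$$\frac1K\sum_{k<K}\Law(V^i_k)\to\pi_\beta\quad\text{weakly}.$$
\item Suppose that $\Lambda<0$. Then $\sup_{k\geq k_M}\max_i|V^i_k-x_\infty|\to0$ in probability.
\end{enumerate}
\end{theorem}

There is no upper restriction on $K$ in (ii), so it also describes the limit $K\to\infty$ at small fixed $M$.

For the nonasymptotic result we introduce the width $s$ of the swarm and the step $h$ of its clock,
\begin{equation}\label{eq:sh}
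s^2=\frac{\kappa M^2}d,\qquad\bar s^2=\frac{s^2}{N-1},\qquad h=\frac{\tau^2M^2}{2N}=\theta\Big(1-\frac\theta2\Big)\bar s^2,\qquad\text{so that}\quad\theta\alpha s^2=\beta h .
\end{equation}
We may take $N,\theta,s,\beta,\tau$ as the free parameters, since they determine $\alpha$ and $M$. The initialization is
\begin{equation}\label{eq:init}
V^1_0,\dots,V^N_0\ \text{ i.i.d.\ with law }\ \CN\big(x_0,\tfrac N{N-1}s^2I\big).
\end{equation}

\begin{theorem}\label{thm:tv}
Let $f$ be $L$-Lipschitz and assume~\eqref{eq:init}. Let $K\geq1$ and $\delta\in(0,1)$, and set $T=Kh$ and $D=4d+8\log(KN/\delta^2)$. Suppose that $\eps_0:=\beta LD\bar s\leq1/4$. Then \eqref{eq:cbo} can be coupled with the diffusion
\begin{equation}\label{eq:langevin_s}
dZ_t=-\beta\nabla f_s(Z_t)\,dt+\sqrt2\,dB_t,\qquad Z_0\sim\CN(x_0,\bar s^2I),
\end{equation}
in such a way that
$$X_k=Z_{kh}\quad\text{and}\quad\max_i|V^i_k-Z_{kh}|\leq s\sqrt D\qquad\text{for all }k=0,\dots,K,$$
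except on an event of probability at most
\begin{equation}\label{eq:tvbound}
\beta L\sqrt{\frac T{N-1}}\,\Big(\beta LD^2s+\sqrt{d\theta}\Big)+3\delta+KNp_* .
\end{equation}
Here $p_*=\min\big\{3/\tau,\,(t_*e^{(1-t_*^2)/2})^d\big\}$ with $t_*=\min\{1,\kappa^{-1/2}+\eps_0\}$.
\end{theorem}

\begin{remark}
The first term in~\eqref{eq:tvbound} is small in two regimes. For a narrow swarm, $s$ and $\theta$ are small, $N\geq2$ is arbitrary, and the algorithm sees $f$ itself. For a wide swarm, $N$ is large, $s$ and $\theta$ are arbitrary, and the algorithm sees the smoothed landscape $f_s$. The number $p_*$ is small for large $\sigma$, and it is exponentially small in $d$ when $\kappa^{-1/2}+\eps_0$ stays below a constant less than one. The proof also covers the constant-noise scheme of~\cite{FHKM}, in which $a^i_k\equiv M$, with $p_*=0$.
\end{remark}

\subsection{Consequences for Global Optimization}

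\begin{corollary}\label{cor:global}
Let $f$ satisfy \ref{A1} and let $\eps,\delta\in(0,1)$. There is $\beta_1=\beta_1(f,\eps,\delta)$ such that, whenever $\alpha(N-1)\geq\beta_1$,
\begin{equation}\label{eq:success}
\PP\Big(\max_if(V^i_K)\leq\underline f+\eps\Big)\geq1-\delta
\end{equation}
holds for the initialization~\eqref{eq:init} with any $x_0$ and suitable $\sigma,\Delta t,M,K$. If $f\in\CC^1$, it holds for any fixed $\lambda,\sigma,\Delta t$ with $\Lambda>0$, any fixed initial positions that are not all equal, all small $M$, and a suitable $K$ of order $M^{-2}$.
\end{corollary}

Only the product $\alpha(N-1)$ has to be large. The difficulty of the problem enters through the running time, which we now bound. Let $C_{\rm PI}$ be the Poincar\'e constant of $\pi_\beta$, that is, the best constant in $\operatorname{Var}_{\pi_\beta}(\varphi)\leq C_{\rm PI}\int|\nabla\varphi|^2d\pi_\beta$.

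\begin{theorem}\label{thm:poly}
There are absolute constants $C_0$ and $C$ with the following property. Let $\eps,\delta\in(0,1)$ and $P\geq\max\{2,d,1/\eps,1/\delta\}$, and use the initialization~\eqref{eq:init}. With $Q$ as specified below, let the noise satisfy
\begin{equation}\label{eq:noise}
\sigma\sqrt{\Delta t}\geq Q^C,\qquad\text{or else}\qquad\sigma^2d\geq8\lambda\ \text{ and }\ d\geq C\log Q .
\end{equation}
\begin{enumerate}[label=(\alph*)]
\item Assume \ref{A3}, and let $2\leq N\leq P$ and $\beta=C_0\,d\log(P)/\eps$. Suppose that $Q:=\max\{P,C_{\rm PI}\}$ is finite. Then \eqref{eq:success} holds for suitable $s,\theta\geq Q^{-C}$ and $K\leq Q^C$. If $\sup|f-g|\leq\Gamma$ for a convex function $g$, then $Q\leq P^{C(1+d\Gamma/\eps)}$.
\item Assume \ref{A4}, take $s$ from there, and let $\theta\in[1/P,1)$ and $Q:=P$. Then $\PP(|X_K-v_s|\leq\eps)\geq1-\delta$ for suitable $\beta,N,K\leq P^C$.
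\end{enumerate}
\end{theorem}

The algorithm uses $NK$ evaluations of $f$. By (a), two particles suffice to minimize in polynomial time every function that satisfies \ref{A3} and is within $\eps/d$ of a convex function. This is the tolerance achieved in~\cite{BLNR} by an annealing method designed for that problem. In contrast, the small-noise regime $\lambda\geq2\sigma^2d$ of~\cite{FRRS} is exponentially expensive for every objective, as soon as the minimizer is as far from $x_0$ as a typical initial particle.

\begin{proposition}\label{prop:lower}
There is an absolute constant $c>0$ with the following property. Let $\lambda\geq2\sigma^2d$ and $\theta\leq1/2$. Let $f$ be measurable, $\alpha>0$ and $M\in(0,\infty]$. Let the $V^i_0$ be i.i.d.\ with law $\CN(x_0,s_0^2I)$, $s_0>0$, and let $|v^*-x_0|\geq s_0\sqrt d$. If $N\leq e^{cd}$, then with probability at least $1-e^{-cd}$ no particle ever comes within distance $|v^*-x_0|/2$ of $v^*$.
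\end{proposition}

\section{Proof Details for Section~\ref{sec:main}}\label{sec:proofs}

In both main theorems the center is a slow variable and the shape is a fast one. Theorem~\ref{thm:limit} follows by averaging, with \eqref{eq:fd} fixing the ratio of drift to diffusion. For Theorem~\ref{thm:tv} we show that the path of the center carries almost no information about the current shape, which replaces smoothness of $f$. In each case we first derive the theorem from one key proposition and then supply the technical steps.

\subsection{Well-Posedness and an Expansion of the Consensus Point}\label{sec:prelim}

We use the following standard facts. If $f$ is locally Lipschitz and $\int e^{-\beta f}<\infty$, then \eqref{eq:langevin} has a unique weak solution from every starting point, this solution does not explode, and $\Law(Z_t)\to\pi_\beta$ in total variation. Indeed, Girsanov's theorem gives local well-posedness and absolutely continuous marginals. The associated Dirichlet form is recurrent, hence conservative, because its reversible measure is finite~\cite[Section~1.6]{FOT}. Convergence follows from the spectral theorem, since only constants have zero energy.

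For $x\in\R^d$ and $y\in H$ let
$$u(x,y)=\frac{\sum_iy^ie^{-\alpha f(x+y^i)}}{\sum_ie^{-\alpha f(x+y^i)}},\qquad\text{so that}\quad m_k-X_k=u(X_k,Y_k).$$

\begin{lemma}\label{lem:u}
Let $f$ be $L$-Lipschitz and let $y,y'\in H$ satisfy $|y|_\infty,|y'|_\infty\leq r$. Then
\begin{gather}
|u(x,y)|\leq\min\{r,\alpha Lr^2\},\qquad|u(x,y)-u(x,y')|\leq2\alpha Lr\,|y-y'|_\infty,\label{eq:u1}\\
\Big|u(x,y)+\frac\alpha N\sum_i\big(f(x+y^i)-f(x)\big)y^i\Big|\leq\alpha^2L^2r^3 .\label{eq:u2}
\end{gather}
\end{lemma}

\begin{proof}
Put $g^i=f(x+y^i)-f(x)$, so that $|g^i|\leq Lr$. Let $[\,\cdot\,]$ denote the average with the normalized weights $w^i\propto e^{-\alpha g^i}$. From $\partial_\alpha w^i=-w^i(g^i-[g])$ we get $\sum_i|w^i-1/N|\leq\alpha Lr$. Since $u=[y]=\sum_i(w^i-1/N)y^i$, the first bound follows. Along the segment from $y$ to $y'$, with $z=y'-y\in H$, the derivative of $u$ is almost everywhere
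$$\sum_i(w^i-1/N)z^i-\alpha\big[\dot g\,(y-[y])\big].$$
Both terms have norm at most $\alpha Lr|z|_\infty$. Finally, $\partial_\alpha^2u=[(g-[g])^2(y-[y])]$ has norm at most $2L^2r^3$, and Taylor's formula at $\alpha=0$ gives~\eqref{eq:u2}.
\end{proof}

\subsection{Proof Details for Theorem~\ref{thm:limit}}

In this subsection, constants may depend on everything that is fixed in the theorem, but not on $M<1$ or $k$. For $w\in H$, $e\in\R^d$ and $m\in(0,\infty]$ define
$$\Phi_m(w,e,\xi)=qw+\tau\Pi\big((|w^i-e|\wedge m)\,\xi^i\big)_{i=1}^N .$$
The rescaled shape $W_k=Y_k/M$ satisfies $W_{k+1}=\Phi_1(W_k,e_k,\xi_k)$ with $e_k=u(X_k,Y_k)/M$. We always have $|e_k|\leq|W_k|$. If $f$ is $L$-Lipschitz, then also $|e_k|\leq\alpha LM|W_k|^2$. For $|e|\leq|w|$,
\begin{align}
|\Phi_m(w,e,\xi)|&\leq q|w|+\tau\min\{m,2|w|\}\,|\xi|,\label{eq:E1}\\
|\Phi_m(w,e,\xi)-\Phi_m(w',0,\xi)|&\leq(1+\tau|\xi|)\,(|w-w'|+|e|),\label{eq:E2}\\
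\E|\Phi_m(w,e,\xi)|^{-1/2}&\leq C_N\,\tau^{-1/2}\,(|w|\wedge m)^{-1/2}.\label{eq:E3}
\end{align}
To see~\eqref{eq:E3}, note that $\sum_j|w^j-e|^2\geq|w|^2$ and $|\delta_{ij}-1/N|\geq1/N$. Each of the $N$ blocks of $\Phi_m$ is therefore Gaussian with covariance at least $(\tau/N)^2(|w|\wedge m)^2I$. In particular, $W_k\neq0$ almost surely. From~\eqref{eq:E1} and $q^{k_M}\leq M$ we obtain, for every $p<\infty$,
\begin{equation}\label{eq:moments}
\|Y_k\|_p\leq q^k|Y_0|+C_pM,\qquad\sup_{k\geq k_M}\|W_k\|_p\leq C_p .
\end{equation}

\begin{proposition}\label{prop:avg}
Let $\Lambda>0$. There is $c_*=c_*(d,N,\theta,\tau)>0$ with the following property. Let $\nabla f$ be bounded and uniformly continuous, and let $\varphi\in\CC^3$ have bounded derivatives of orders one to three. Set
$$R_j=\E[\varphi(X_{j+1})-\varphi(X_j)\mid\CF_j]-c_*M^2\CL\varphi(X_j).$$
Then $\E|R_j|\leq CM^2$ for $j\geq k_M$, and
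$$\lim_{n\to\infty}\limsup_{M\to0}\sup_{k\geq k_M}\frac1{nM^2}\,\E\Big|\sum_{j=k}^{k+n-1}R_j\Big|=0 .$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Until the last step we assume that $\nabla f$ is bounded and uniformly continuous.

\emph{The initial phase.} For fixed $k$, the positions $V_k$ converge almost surely to those of the noise-free scheme as $M\to0$. By~\eqref{eq:center} and~\eqref{eq:moments}, $\E|X_{k_M}-X_k|\leq q^k|Y_0|+CMk_M$ for $k\leq k_M$. Hence $X_{k_M}\to x_\infty$ in probability. The drift in~\eqref{eq:cbo} keeps the particles in their convex hull, and the total noise up to step $k_M$ is $O(Mk_M)$ in $L^1$. So up to that step the particles stay within distance $o(1)$ of the initial convex hull, with probability tending to one.

\emph{Part (i).} For $k\geq k_M$, the drift in~\eqref{eq:center} is $O(M^2)$ and the noise is $O(M)$ in every $L^p$. Burkholder's inequality gives
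$$\E|X_l-X_k|^4\leq C\big(M^2(l-k)\big)^2+C\big(M^2(l-k)\big)^4,\qquad l\geq k\geq k_M,$$
so the rescaled paths of the center are tight. Let $\varphi\in\CC_c^\infty$. The process $\varphi(X_l)-\sum_{k_M\leq j<l}(c_*M^2\CL\varphi(X_j)+R_j)$ is a martingale. Cutting into blocks of length $n$, Proposition~\ref{prop:avg} shows that any sum of $O(M^{-2})$ consecutive terms $R_j$ tends to zero in $L^1$. Every limit point therefore solves the martingale problem for $\CL$ started at $x_\infty$, which is well posed. Finally, the sum of $\E|Y_k|^4$ over $O(M^{-2})$ indices $k\geq k_M$ is $O(M^2)$. Thus all particles have the same limit as the center.

\emph{Part (ii).} Let $\mu$ be a limit point of $\frac1K\sum_{k<K}\Law(X_k)$ on the compact space $\R^d\cup\{\infty\}$. For $\varphi$ as in Proposition~\ref{prop:avg}, telescoping gives
\begin{equation}\label{eq:tele}
\frac{c_*}K\sum_{k_M\leq k<K}\E\,\CL\varphi(X_k)=\frac{\E\varphi(X_K)-\E\varphi(X_{k_M})}{KM^2}+o(1).
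\end{equation}
Since $k_M/K\to0$, we get $\int\CL\varphi\,d\mu=0$ for all $\varphi\in\CC_c^\infty$. By Echeverr\'ia's theorem~\cite[Theorem~4.9.17]{EK}, a probability measure on $\R^d$ with this property is the marginal of a stationary solution of the martingale problem. Hence $\mu=(1-a)\pi_\beta+a\delta_\infty$ for some $a\in[0,1]$.

Now take $\varphi(x)=\sqrt{1+|x|^2}$. As $\varphi\geq0$ and $\E\varphi(X_{k_M})$ is bounded, the right-hand side of~\eqref{eq:tele} is at least $-o(1)$. By \ref{A2}, $\CL\varphi$ is bounded and extends to an upper semicontinuous function with a negative value at $\infty$. Thus $\int\CL\varphi\,d\mu\geq0$. Integration by parts gives $\int\CL\varphi\,d\pi_\beta=0$, so $a=0$. By~\eqref{eq:moments}, we may replace $X_k$ with $V^i_k$.

\emph{Part (iii).} Take $n_0,r_0,\eta,\rho$ from Lemma~\ref{lem:small} below and fix $\delta\in(0,1)$. Let $k_1$ be the first $k\geq k_M$ with $|W_k|^\eta\leq\delta r_0^\eta$. By~\eqref{eq:E1}, $|W_{k_M+j}|\leq q^j|W_{k_M}|+\Theta_j$, where $\Theta_0=0$ and $\Theta_{j+1}=q\Theta_j+\tau|\xi_{k_M+j}|$. The law of $\Theta$ does not depend on $M$. It is dominated by its stationary version, which is ergodic and charges every neighborhood of zero. So $\liminf_j\Theta_j=0$ almost surely, and $k_1-k_M$ is tight as $M\to0$.

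The process $\rho^{-j}|W_{k_1+jn_0}|^\eta$, stopped when it first exceeds $r_0^\eta$, is a supermartingale by Lemma~\ref{lem:small}. By the maximal inequality, with probability at least $1-\delta$ we have $|W_{k_1+jn_0}|\leq r_0\rho^{j/\eta}$ for all $j$. Between these times we use $|W_{k+1}|\leq(1+2\tau|\xi_k|)|W_k|$. On this event, $\sum_{k\geq k_1}|W_k|(1+|\xi_k|)$ is thus dominated by a random variable of bounded mean. As $\delta$ is arbitrary, $\sum_{k\geq k_M}|W_k|(1+|\xi_k|)$ is tight. The claim follows because $|Y_k|+|X_{k+1}-X_k|\leq CM|W_k|(1+|\xi_k|)$.

\emph{Localization.} For general $f\in\CC^1$ in (i) and (iii), apply the above to a compactly supported $\CC^1$ function that equals $f$ on $B_R(0)$. The two schemes coincide until a particle leaves this ball. For large $R$, the probability that this ever happens tends to zero in case (iii). In case (i), the upper limit of the probability that it happens before the rescaled time $T$ is at most $\PP(\sup_{t\leq T}|Z_t|\geq R-1)$. This vanishes as $R\to\infty$, because $Z$ does not explode.
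\end{proof}

\noindent
The proof of Proposition~\ref{prop:avg} needs two lemmas on the shape.

\begin{lemma}\label{lem:Lambda}
\begin{enumerate}[label=(\alph*)]
\item Let $m\in\{1,\infty\}$. Uniformly for $w$ in a compact subset of $H\setminus\{0\}$, the two-step transition probability of the chain $w\mapsto\Phi_m(w,0,\xi)$ dominates a positive multiple of Lebesgue measure on the unit ball of $H$.
\item There is $\Lambda\in\R$ such that $\E\log|U_n|=n\Lambda+O(1)$, uniformly in $n$ and $|U_0|=1$.
\item With $d'=d(1-1/N)$ and $\Lambda_0=\frac12\log(q^2+(1-q^2)\kappa)$, we have $\log\tau-C_N\leq\Lambda\leq\Lambda_0$. If $d'>2$, then also $\Lambda\geq\Lambda_0-\frac2{d'}(\Lambda_0-\log q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By~\eqref{eq:E1} and the covariance bound used for~\eqref{eq:E3}, there is $c>0$ such that, with probability at least $1/2$, all blocks have norm in $[c,1/c]$ after one step. From such a state, the next one is Gaussian on $H$, with bounded mean and with covariance bounded above and below.

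(b) By homogeneity, $U_k/|U_k|$ is a Markov chain on the unit sphere of $H$, and by (a) it satisfies Doeblin's condition. The function $g(w)=\E\log|\Phi_\infty(w,0,\xi)|$ is bounded on the sphere by~\eqref{eq:E1} and~\eqref{eq:E3}. Since $\E\log|U_n|=\sum_{k<n}\E g(U_k/|U_k|)$, the claim holds with $\Lambda$ the stationary mean of $g$.

(c) It suffices to bound $g$. For $|w|=1$, the vector $\Phi_\infty(w,0,\xi)$ has law $\CN(qw,\Sigma)$ with $\tr\Sigma=\tau^2d'=(1-q^2)\kappa$ and $\Sigma\leq\tau^2I$. Jensen's inequality gives $g\leq\Lambda_0$ and, with~\eqref{eq:E3}, $g\geq\log\tau-C_N$. For $G_t=qw+\Sigma^{1/2}B_t$ and $\epsilon>0$, It\^o's formula and Jensen's inequality give
$$\frac d{dt}\E\log(|G_t|^2+\epsilon)\geq\E\frac{\tr\Sigma-2\tau^2}{|G_t|^2+\epsilon}\geq\Big(1-\frac2{d'}\Big)\frac{\tr\Sigma}{q^2+t\tr\Sigma+\epsilon}.$$
We integrate over $[0,1]$ and let $\epsilon\to0$.
\end{proof}

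\begin{lemma}\label{lem:small}
Let $f$ be Lipschitz, $\Lambda\neq0$ and $\iota=\operatorname{sign}\Lambda$. There are $n_0\geq2$, $r_0,\rho\in(0,1)$ and $\eta\in(0,1/4]$ such that
$$\E\big[|W_{k+n_0}|^{-\iota\eta}\mid\CF_k\big]\leq\rho\,|W_k|^{-\iota\eta}\qquad\text{on }\{|W_k|\leq r_0\}.$$
\end{lemma}

\begin{proof}
Choose $n_0\geq2$ such that $\iota\,\E\log|U_{n_0}|\geq2$ whenever $|U_0|=1$. We condition on $\CF_k$, assume $r:=|W_k|\leq1$, and put $J=\log(|W_{k+n_0}|/r)$. Iterating~\eqref{eq:E1} and~\eqref{eq:E3} gives $\E e^{|J|/2}\leq C$. The same bound holds with $\log|U_{n_0}|$ in place of $J$.

Start $U$ at $W_k/r$ and drive it with $\xi_k,\xi_{k+1},\dots$. The process $W_{k+j}/r$ evolves by $\Phi_{1/r}$, with offsets of norm at most $\alpha Lr|W_{k+j}/r|^2$. Suppose that the $n_0$ noise vectors are bounded by a given constant. Then the truncation is inactive for small $r$, and \eqref{eq:E2} gives $|W_{k+n_0}/r-U_{n_0}|=O(r)$. Together with the exponential moments, this shows that $J-\log|U_{n_0}|\to0$ in $L^1$ as $r\to0$, uniformly in $X_k$, $W_k/r$ and $M$. So $\iota\,\E J\geq1$ for $r\leq r_0$, if $r_0$ is small. The inequality $e^x\leq1+x+x^2e^{|x|}$ now yields $\E e^{-\iota\eta J}\leq1-\eta+C\eta^2$, which is less than one for small $\eta$.
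\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:avg}]
\emph{Step 1: the speed of the clock.} Let $\CV(w)=|w|^{-\eta}+|w|^2$. Lemma~\ref{lem:small}, \eqref{eq:E1} and~\eqref{eq:E3} give, for some $\rho'<1$,
$$\E[\CV(W_{k+n_0})\mid\CF_k]\leq\rho'\CV(W_k)+C,\qquad\E[\CV(W_{k+1})\mid\CF_k]\leq C\CV(W_k)+C.$$
These bounds hold for each of the two summands of $\CV$ separately. Since $|W_0|\geq|Y_0|>0$, they imply together with~\eqref{eq:moments} that $\sup_{k\geq k_M}\E\CV(W_k)\leq C$.

The same bounds hold for the Markov chain $\overline W_{j+1}=\Phi_1(\overline W_j,0,\xi_j)$, which corresponds to constant $f$. The sublevel sets of $\CV$ are compact in $H\setminus\{0\}$, so Lemma~\ref{lem:Lambda}(a) gives a minorization of the $n_0$-step kernel on them. By Harris' theorem~\cite{HM}, the drift bound and the minorization imply that $\overline W$ has a unique invariant law $\nu$ on $H\setminus\{0\}$, and that its law after $j$ steps from $w$ is within $Ce^{-cj}\CV(w)$ of $\nu$ in total variation. Define
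$$A(w,e)=\frac{\tau^2}{2N^2}\sum_i(|w^i-e|\wedge1)^2,\qquad c_*=\int A(w,0)\,d\nu(w)>0 .$$
The function $A$ is bounded and Lipschitz, and $h_j=M^2A(W_j,e_j)$. Expanding the square and using the Markov property, we obtain $\E_w|\frac1n\sum_{j<n}A(\overline W_j,0)-c_*|^2\leq C\CV(w)/n$. Start $\overline W$ at $W_k$ and use the same noise. By~\eqref{eq:E2}, \eqref{eq:moments} and $|e_j|\leq CM|W_j|^2$, the two processes differ by $O(M)$ in $L^1$ over any fixed number of steps. Therefore
\begin{equation}\label{eq:clock}
\limsup_{M\to0}\sup_{k\geq k_M}\E\Big|\frac1{nM^2}\sum_{j=k}^{k+n-1}h_j-c_*\Big|\leq\frac C{\sqrt n}.
\end{equation}

\emph{Step 2: the temperature.} By~\eqref{eq:fd} and~\eqref{eq:beta},
$$\theta\alpha S_j-\beta h_jI=\frac\alpha{2-\theta}\Big((S_j-S_{j+1})+\big(S_{j+1}-\E[S_{j+1}\mid\CF_j]\big)\Big).$$
The first difference telescopes, the second is a martingale difference, and $\|S_j\|_2\leq CM^2$. Hence, for $k\geq k_M$,
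\begin{equation}\label{eq:einstein}
\E\Big|\frac1{nM^2}\sum_{j=k}^{k+n-1}\big(\theta\alpha S_j-\beta h_jI\big)\Big|\leq\frac C{\sqrt n}.
\end{equation}

\emph{Step 3: the expansion.} All errors below are in $L^1$ and uniform in $j\geq k_M$. By~\eqref{eq:u2}, \eqref{eq:moments} and the assumptions on $\nabla f$, we have $u(X_j,Y_j)=-\alpha S_j\nabla f(X_j)+o(M^2)$. Taylor's formula and~\eqref{eq:center} give
$$\E[\varphi(X_{j+1})-\varphi(X_j)\mid\CF_j]=h_j\Delta\varphi(X_j)-\big\langle\nabla\varphi(X_j),\theta\alpha S_j\nabla f(X_j)\big\rangle+o(M^2).$$
In particular $\E|R_j|\leq CM^2$. On a block of fixed length $n$ we have $X_j-X_k=O(M)$. So we may evaluate $\Delta\varphi$, $\nabla\varphi$ and $\nabla f$ at $X_k$, at a further cost of $o(M^2)$. Now \eqref{eq:clock} and~\eqref{eq:einstein} finish the proof.
\end{proof}

\subsection{Proof Details for Theorem~\ref{thm:tv}}

Let $r=s\sqrt D$ and $\zeta_k=N^{-1/2}\sum_i\xi^i_k$. The vector $\zeta_k$ is standard Gaussian and independent of $\Pi\xi_k$. We consider the auxiliary process started at $(X_0,Y_0)$ and given by
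\begin{equation}\label{eq:aux}
\widetilde X_{k+1}=\widetilde X_k+\sqrt{2h}\,\big(b(\widetilde X_k,\widetilde Y_k)+\zeta_k\big),\qquad\widetilde Y_{k+1}=q\widetilde Y_k+\tau M\Pi\xi_k,
\end{equation}
where $b(x,y)=\theta u(x,y)\mathbf 1_{\{|y|_\infty\leq r\}}/\sqrt{2h}$. It agrees with $(X_k,Y_k)$ as long as $|Y_k|_\infty\leq r$ and all amplitudes equal $M$.

By~\eqref{eq:init}, $X_0\sim\CN(x_0,\bar s^2I)$ is independent of $Y_0\sim\gamma:=\CN(0,\frac{\tau^2M^2}{1-q^2}\Pi)$. The law $\gamma$ is invariant for $\widetilde Y$, and under it each block has law $\CN(0,s^2I)$. Gaussian concentration and $D\geq4d$ give
\begin{equation}\label{eq:tail}
\gamma(|y|_\infty>r)\leq Ne^{-D/8}\leq\delta^2/K .
\end{equation}
By~\eqref{eq:u1} and~\eqref{eq:sh}, $|b|\leq b_*:=\theta\alpha Lr^2/\sqrt{2h}=\beta LD\sqrt{h/2}$. Using $h\leq\theta\bar s^2$, $\alpha\leq\beta/(N-1)$ and $D\geq4$, we record
\begin{equation}\label{eq:sizes}
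b_*^2\leq\frac{\theta\eps_0^2}2,\qquad(\alpha Lr)^2\leq\frac{\beta^2L^2Dh}\theta\leq\frac{b_*^2}{2\theta}\leq\frac1{64},\qquad\alpha Lr^2\leq\eps_0s .
\end{equation}
Let $\widehat Z$ be the Euler scheme $\widehat Z_{k+1}=\widehat Z_k-h\beta\nabla f_s(\widehat Z_k)+\sqrt{2h}\,\zeta_k$ with $\widehat Z_0=X_0$.

\begin{proposition}\label{prop:kl}
Under the assumptions of Theorem~\ref{thm:tv},
$$\KL\big(\Law(\widetilde X_0,\dots,\widetilde X_K)\,\big|\,\Law(\widehat Z_0,\dots,\widehat Z_K)\big)\leq\frac{4Kb_*^4}\theta+\delta^2\leq T\beta^4L^4D^4\bar s^2+\delta^2 .$$
\end{proposition}

The fourth power of $b_*$ matters here, because $Kb_*^2=T\beta^2L^2D^2/2$ is not small.

\begin{proof}[Proof of Theorem~\ref{thm:tv}]
The gradient $\nabla f_s$ is bounded by $L$. It is $(L/s)$-Lipschitz, since $\nabla^2f_s(x)=s^{-1}\E[\nabla f(x+s\xi)\otimes\xi]$. Within one step, the usual continuous interpolation of $\widehat Z$ has mean square displacement at most $h^2\beta^2L^2+2dh\leq3dh$. By Girsanov's theorem, its relative entropy with respect to~\eqref{eq:langevin_s} on $[0,T]$ is at most
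$$\frac{\beta^2}4\,T\,\frac{L^2}{s^2}\,3dh\leq\frac{T\beta^2L^2d\theta}{N-1}.$$
We apply Pinsker's inequality to this bound and to Proposition~\ref{prop:kl}. The total variation distance between the laws of $(\widetilde X_k)_{k\leq K}$ and $(Z_{kh})_{k\leq K}$ is then at most $\delta$ plus the first term of~\eqref{eq:tvbound}. We couple the two sequences maximally.

By~\eqref{eq:tail}, $|\widetilde Y_k|_\infty\leq r$ for all $k\leq K$ except with probability $2\delta^2$. It remains to show that each of the $KN$ events
$$E=\big\{|\widetilde Y_k|_\infty\leq r,\ |\widetilde Y^i_k-u(\widetilde X_k,\widetilde Y_k)|<M\big\},\qquad k<K,\ i\leq N,$$
has probability at most $p_*$. If none of these exceptional events occurs, then $(X_k,Y_k)=(\widetilde X_k,\widetilde Y_k)$ for all $k\leq K$ by induction.

On $E$ we have $|\widetilde Y^i_k|\leq M+\eps_0s\leq s\sqrt d\,(\kappa^{-1/2}+\eps_0)$ by~\eqref{eq:sizes}. The Chernoff bound for the lower tail of $\chi^2_d$ gives $\PP(E)\leq(t_*e^{(1-t_*^2)/2})^d$.

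For the other bound, condition on $\widetilde X_k$ and, if $k\geq1$, on $\widetilde Y_{k-1}$. Then $\widetilde Y_k$ is an isotropic Gaussian on $H$ with variance at least $\tau^2M^2$. Let $z\in H$ have a unit vector $z^i$ as its $i$th block and $z^j=-z^i/(N-1)$ for $j\neq i$. Thus $|z|_\infty=1$ and $|z|^2\leq2$. If $E$ holds at both $y+tz$ and $y+t'z$, then \eqref{eq:u1} and~\eqref{eq:sizes} give $|t-t'|\leq2M+|t-t'|/2$, that is, $|t-t'|\leq4M$. Given the component orthogonal to $z$, the coordinate $t$ is Gaussian with variance at least $\tau^2M^2/2$. Hence $\PP(E)\leq4/(\sqrt\pi\tau)\leq3/\tau$.
\end{proof}

\noindent
The next lemma bounds what the past of the center reveals about the shape. We drop the tildes for the rest of this subsection and write $X_{0:k}=(X_0,\dots,X_k)$.

\begin{lemma}\label{lem:info}
For the process~\eqref{eq:aux}, let $\nu_k=\Law(Y_k\mid X_{0:k})$. Then $I_k:=\E\KL(\nu_k\,|\,\gamma)\leq b_*^2/(2\theta)$ for all $k$.
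\end{lemma}

\begin{proof}
Since $Y_k\sim\gamma$, the number $I_k$ is the mutual information $I(Y_k;X_{0:k})$, and $I_0=0$. Let $\nu_k'=\Law(Y_k\mid X_{0:k+1})$. By the chain rule,
$$\E\KL(\nu'_k\,|\,\gamma)=I_k+I(Y_k;X_{k+1}\mid X_{0:k}).$$
Given $(X_{0:k},Y_k)$, the increment $(X_{k+1}-X_k)/\sqrt{2h}$ has law $\CN(b,I)$ with $b=b(X_k,Y_k)$. Mutual information is at most the mean relative entropy with respect to any fixed law. So the last term is at most $\E\KL(\CN(b,I)\,|\,\CN(0,I))\leq b_*^2/2$.

The innovation $\Pi\xi_k$ is independent of $(Y_k,X_{0:k+1})$. Therefore $\nu_{k+1}$ is the image of $\nu_k'$ under the Ornstein--Uhlenbeck kernel with correlation $q$ and invariant law $\gamma$. By the Gaussian logarithmic Sobolev inequality, this kernel contracts $\KL(\cdot\,|\,\gamma)$ by the factor $q^2$~\cite[Chapter~5]{BGL}. Thus $I_{k+1}\leq q^2(I_k+b_*^2/2)$, and $1-q^2\geq\theta$ gives the claim.
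\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kl}]
Put $c(x)=-\theta\alpha s^2\nabla f_s(x)/\sqrt{2h}$. By~\eqref{eq:sh}, the normalized increment of $\widehat Z$ from $x$ has law $\CN(c(x),I)$. Let $\mathsf P_k$ be the law of $b(X_k,Y_k)+\zeta_k$ given $X_{0:k}$, and let $\mu_k=\int b(X_k,y)\,d\nu_k(y)$ be its mean. By the chain rule, the relative entropy in question equals
\begin{equation}\label{eq:chain}
\sum_{k<K}\E\KL\big(\mathsf P_k\,|\,\CN(c(X_k),I)\big)=\sum_{k<K}\E\Big[\KL\big(\mathsf P_k\,|\,\CN(\mu_k,I)\big)+\tfrac12|\mu_k-c(X_k)|^2\Big].
\end{equation}

For the first term, condition on $X_{0:k}$ and let $G,G'$ be independent copies of $b(X_k,Y_k)-\mu_k$. The inequality $\KL\leq\log(1+\chi^2)$ and a Gaussian integration give $\KL(\mathsf P_k\,|\,\CN(\mu_k,I))\leq\log\E e^{\langle G,G'\rangle}$. Given $G'$, the variable $\langle G,G'\rangle$ is centered and lies in an interval of length $4b_*^2$. By Hoeffding's lemma, the first term is at most $2b_*^4$.

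For the second term, let $\bar b(x)=\int b(x,y)\,d\gamma(y)$. Pinsker's inequality and Lemma~\ref{lem:info} give
$$\E|\mu_k-\bar b(X_k)|^2\leq2b_*^2I_k\leq b_*^4/\theta .$$
Gaussian integration by parts gives $\int(f(x+y^i)-f(x))\,y^i\,d\gamma(y)=s^2\nabla f_s(x)$. We use~\eqref{eq:u2} on $\{|y|_\infty\leq r\}$. On the complement we use the Cauchy--Schwarz inequality, \eqref{eq:tail} and $\int|y^1|^4d\gamma\leq r^4$. This yields
$$|\bar b(x)-c(x)|\leq\frac\theta{\sqrt{2h}}\Big(\alpha^2L^2r^3+\alpha L\int_{|y|_\infty>r}|y^1|^2d\gamma\Big)\leq b_*\Big(\alpha Lr+\frac\delta{\sqrt K}\Big).$$
By~\eqref{eq:sizes}, the square of the right-hand side is at most $b_*^4/\theta+\delta^2/K$. Each summand in~\eqref{eq:chain} is therefore at most $4b_*^4/\theta+\delta^2/K$. Finally, $4Kb_*^4/\theta=T\beta^4L^4D^4h/\theta$ and $h\leq\theta\bar s^2$.
\end{proof}

\subsection{Proof Details for Corollary~\ref{cor:global} and Theorem~\ref{thm:poly}}

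\begin{proof}[Proof of Corollary~\ref{cor:global}]
We may assume $\underline f=0$. For $\beta\geq\beta_0$,
$$\pi_\beta(f\geq\eps)\leq\frac{e^{-(\beta-\beta_0)\eps}\int e^{-\beta_0f}}{e^{-\beta\eps/2}\operatorname{vol}\{f<\eps/2\}},$$
which is at most $\delta/2$ for all $\beta\geq\beta_1$, if $\beta_1$ is large. By Section~\ref{sec:prelim}, $\PP(f(Z_T)<\eps)>1-\delta$ for large $T$. For $f\in\CC^1$, Theorem~\ref{thm:limit}(i) and the portmanteau theorem give the second claim.

For the first claim, let $f$ be Lipschitz to begin with. Take $\theta=\bar s^2=\omega$, $K=\lceil T/h\rceil$ and $\tau=K^2$, apply Theorem~\ref{thm:tv} with $\omega$ in place of $\delta$, and let $\omega\to0$. Then $D=O(\log(1/\omega))$, so \eqref{eq:tvbound} and $s\sqrt D$ tend to zero, while $\beta\to\alpha(N-1)$. The gradients $\nabla f_s$ are uniformly bounded and converge to $\nabla f$ in $L^2_{\rm loc}$. Hence $\nabla f_s(x_0+\bar s\xi+\sqrt2B_t)\to\nabla f(x_0+\sqrt2B_t)$ in $L^2(dt\otimes\PP)$ on bounded intervals, and the Girsanov densities converge in $L^1$. So \eqref{eq:langevin_s} converges in law to~\eqref{eq:langevin} started at $x_0$, and we conclude as before. Locally Lipschitz $f$ are handled by the localization step in the proof of Theorem~\ref{thm:limit}.
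\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Here $C$ denotes absolute constants that do not depend on the exponent $c$, which is a large absolute constant chosen last. The constant in the statement is fixed after $c$. We apply Theorem~\ref{thm:tv} with $\delta/24$ in place of $\delta$. In both parts we will have $\eps_0\leq1/8$, and $KN$ will be at most a fixed power of $Q$. Then \eqref{eq:noise} ensures $KNp_*\leq\delta/8$. For its second alternative, note that $\sigma^2d\geq8\lambda$ implies $\kappa\geq2$ and so $t_*\leq0.84$. The last two terms of~\eqref{eq:tvbound} thus contribute at most $\delta/4$.

\emph{Part (a).} Let $\underline f=0$. Integrating over $B_{\eps/(4P)}(v^*)$ gives $\int e^{-\beta f}\geq e^{-\beta\eps/4}P^{-Cd}$. By \ref{A3}, $\int(1+|v-v^*|^2)e^{-f}\leq P^{Cd}$. Therefore, if $C_0$ is large,
\begin{equation}\label{eq:conc}
\int_{\{f>\eps/2\}}(1+|v-v^*|^2)\,d\pi_\beta\leq e^{-(\beta-1)\eps/2+\beta\eps/4}P^{Cd}\leq\frac\delta8 .
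\end{equation}
Take $\theta=\bar s^2=\omega:=Q^{-c}$. Since $|f_s-f|\leq Ps\sqrt d$, for large $c$ the measure $\pi_{\beta,s}\propto e^{-\beta f_s}$ has a density in $[1/2,2]$ with respect to $\pi_\beta$. So its Poincar\'e constant is at most $4Q$, and $\pi_{\beta,s}(f>\eps/2)\leq\delta/4$.

As $\int e^{-\beta f}\leq P^{Cd}$, the density of $\pi_\beta$ is at least $P^{-Cd}e^{-\beta P|v-v^*|}$. The logarithm of the density of $\CN(x_0,\bar s^2I)$ with respect to $\pi_{\beta,s}$ is thus at most $Q^C\log(1/\omega)$. By the Poincar\'e inequality, the $\chi^2$ divergence from $\pi_{\beta,s}$ decays along~\eqref{eq:langevin_s} at least like $e^{-t/(2Q)}$. Hence $\Law(Z_t)$ is within $\delta/8$ of $\pi_{\beta,s}$ in total variation for $t\geq T_0:=Q^C\log(1/\omega)$.

Let $K=\lceil T_0/h\rceil$, and note that $h\geq\omega^2/2$. Then $D\leq Q^C\log(1/\omega)$. The first term of~\eqref{eq:tvbound}, the number $\eps_0$ and the number $Ps\sqrt D$ are all at most $Q^C\sqrt\omega\log^3(1/\omega)$. For large $c$ this is below $\min\{\eps,\delta\}/8$. With probability at least $1-\delta$ we then have $f(V^i_K)\leq f(Z_{Kh})+Ps\sqrt D\leq\eps$ for all $i$.

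Now let $\sup|f-g|\leq\Gamma$ with $g$ convex. Since $\{f\leq\eps/2\}\subset B_P(v^*)$, \eqref{eq:conc} gives $\int|v-v^*|^2d\pi_\beta\leq2P^2$. The log-concave measure proportional to $e^{-\beta g}$ has a density in $[e^{-2\beta\Gamma},e^{2\beta\Gamma}]$ with respect to $\pi_\beta$. The Poincar\'e constant of a log-concave probability measure is at most an absolute constant times its second moment about any point~\cite{Bob}. Therefore $C_{\rm PI}\leq CP^2e^{6\beta\Gamma}\leq P^{C(1+d\Gamma/\eps)}$.

\emph{Part (b).} We may assume $v_s=0$. Take $R=\lceil P^c\rceil$, $N=R^6$ and $K=\lceil1/h\rceil$. Then $\bar s\leq1$, $T\in[1,2]$ and $K\leq P^CN$. For the solution of~\eqref{eq:langevin_s}, It\^o's formula, \ref{A4} and Doob's inequality give
$$\E|Z_T|^2\leq e^{-2\beta/P}(P^2+d)+\frac{dP}\beta,\qquad\E\sup_{t\leq2}|Z_t|^4\leq P^C .$$
Choose $\beta=P^C$ such that the first quantity is at most $\eps^2\delta/8$. For large $c$ we also have $\PP(\sup_{t\leq2}|Z_t|>R/2)\leq\delta/8$.

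Let $f^R$ be the composition of $f$ with the projection onto $B_R(0)$. It is Lipschitz with $L=P(1+R)$ and satisfies $|\nabla f^R(v)|\leq P(1+|v|)$. Let $Z^R$ solve~\eqref{eq:langevin_s} for $f^R$. By Girsanov's theorem, on $[0,2]$,
$$\KL(\Law Z\,|\,\Law Z^R)\leq\beta^2P^2\int_0^2\E\Big[(1+|Z_t+s\xi|)^2\,\mathbf 1_{\{|Z_t+s\xi|\geq R\}}\Big]dt\leq\frac{P^C}{R^2}.$$
So for large $c$ the two diffusions can be coupled to agree except with probability $\delta/8$. We apply Theorem~\ref{thm:tv} to $f^R$. Here $D\leq P^C\log R$, so $\eps_0$ and the first term of~\eqref{eq:tvbound} are at most $P^CR^{-1}\log^2R\leq\delta/8$, and $s\sqrt D\leq R/2$. With probability at least $1-\delta$, the scheme for $f^R$ therefore stays in $B_R(0)$ and ends with $|X_K|\leq\eps$. On this event it coincides with the scheme for $f$.
\end{proof}

\subsection{Proof Details for Proposition~\ref{prop:lower}}

\begin{proof}
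Let $p=50cd$. Since $2\leq N\leq e^{cd}$, we have $p\geq2$ and $N^{4/p}\leq1.1$. For small $c$, also $p\leq d/10$. If $\xi$ is standard Gaussian in $\R^n$ and independent of a random pair $(G,a)\in\R^n\times\R$, then It\^o's formula for $|G+aB_t|^p$ and H\"older's inequality give
\begin{equation}\label{eq:smooth}
\|G+a\xi\|_p^2\leq\|G\|_p^2+(n+p-2)\|a\|_p^2 .
\end{equation}
Let $e$ be the unit vector in the direction of $v^*-x_0$, and set
$$A_k=\max_{i,j}\|V^i_k-V^j_k\|_p^2,\qquad E_k=\max_{i,j}\|\langle V^i_k-V^j_k,e\rangle\|_p^2 .$$
The amplitudes are at most the diameter of the swarm, so $\|\max_ia^i_k\|_p^2\leq1.1A_k$. Moreover, $\tau^2d\leq\theta/2$ and $q^2\leq1-3\theta/2$. We apply~\eqref{eq:smooth} with $n=d$ and with $n=1$ to
$$V^i_{k+1}-V^j_{k+1}=q(V^i_k-V^j_k)+\tau(a^i_k\xi^i_k-a^j_k\xi^j_k).$$
This gives $A_{k+1}\leq(q^2+1.21\theta)A_k$ and $E_{k+1}\leq q^2E_k+1.1\theta pA_k/d$. By induction,
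$$A_k\leq3ds_0^2(1-\theta/4)^k,\qquad E_k\leq4ps_0^2(1-\theta/4)^k .$$
The drift of $\langle V^i_k,e\rangle$ is at most $\theta\max_{j,l}|\langle V^j_k-V^l_k,e\rangle|$ in absolute value. The sum of these bounds over all $k$ has $L^p$ norm at most $Cs_0\sqrt p$. By~\eqref{eq:smooth} and Doob's inequality, the supremum of the martingale part has squared $L^p$ norm at most $Cp\tau^2\sum_kA_k\leq Cps_0^2$. The maximum over $i$ costs a factor $N^{1/p}\leq1.1$. Hence
$$\Big\|\sup_{k,i}|\langle V^i_k-x_0,e\rangle|\Big\|_p\leq C_1s_0\sqrt p$$
with an absolute constant $C_1$. If a particle comes within distance $|v^*-x_0|/2$ of $v^*$, this supremum is at least $s_0\sqrt d/2$. By Markov's inequality, this has probability at most $(2C_1\sqrt{50c})^p\leq e^{-cd}$ for small $c$.
\end{proof}

\section{Benchmark Functions}\label{sec:bench}

We verify \ref{A4} for two of the test functions used in~\cite{FRRS}.

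\paragraph{Rastrigin.}
For $f(v)=10d+\sum_l(v_l^2-10\cos(2\pi v_l))$, the Hessian of $f_s$ is diagonal with entries $2+40\pi^2e^{-2\pi^2s^2}\cos(2\pi v_l)$. These exceed $1$ for $s=1$.

\paragraph{Griewank.}
For bounded $\psi$ and a unit vector $e$, we have $\partial_e^2\psi_s(v)=s^{-2}\E[\psi(v+s\xi)(\langle\xi,e\rangle^2-1)]$, so $|\partial_e^2\psi_s|\leq\sqrt2\sup|\psi|/s^2$. For $f(v)=1+|v|^2/4000-\prod_l\cos(v_l/l)$ and $s=100$, this gives $\nabla^2f_s\geq I/4000$.

\medskip\noindent
Both functions are even, so the minimizer $v_s$ of $f_s$ is the global minimizer $v^*$ of $f$. (Without such a symmetry, the two points may differ.) The gradient bound in \ref{A4} is immediate. The condition is preserved by rotations and translations, so it also holds for the nonseparable versions of these functions. By Theorem~\ref{thm:poly}(b), CBO with strong truncated noise locates $v^*$ to accuracy $\eps$, with probability $1-\delta$, using a number of evaluations polynomial in $d$, $1/\eps$, $1/\delta$ and $|x_0-v^*|$. If $|x_0-v^*|\geq s\sqrt{2d}$, Proposition~\ref{prop:lower} applies to the same initialization~\eqref{eq:init}. It shows that the regime $\lambda\geq2\sigma^2d$, $\theta\leq1/2$ needs $e^{cd}$ particles, however $\alpha$, $M$ and $K$ are chosen.

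\section{Conclusions}\label{sec:concl}

Above a noise threshold, a CBO swarm with strongly truncated noise moves like a single Langevin particle at inverse temperature $\alpha(N-1)/(1-\lambda\Delta t/2)$. This identifies the distribution produced by the finite swarm and gives global convergence for any $N\geq2$. It also bounds the cost of the algorithm in terms of the mixing of a Gibbs measure.

Our results concern isotropic noise and parameters for which the weights are close to uniform across the swarm. They do not describe choices such as $\alpha=10^5$ with $M=1$, where the best particle carries almost all the weight. The critical case $\Lambda=0$ is not treated, and the exponents in Theorem~\ref{thm:poly} are large and have not been optimized.

\end{document}
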